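\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Sharp adaptive estimation of a linear functional under sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the sum of the coordinates of an $s$-sparse vector of $\RR^d$ observed in Gaussian noise, without knowing $s$. The optimal adaptive risk was known up to constant factors. We find its exact asymptotics, uniformly over $1\le s\le d$. For unit noise level it is
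\[
s^2\max\big\{\kappa\log(d/s^2),\ \log(1+2d(\log d)/s^2)\big\},
\]
where $\kappa$ is a function of $\log s/\log d$, given by a linear integral equation, that goes down from $2$ to $4/\pi$. We also find the exact gain obtained by allowing a polynomially large risk at the origin. The first term is the exact minimax risk for known $s=o(\sqrt d)$. It follows that adaptation has no cost, even in the constant, up to $s^2=d(\log d)^{-\pi/(4-\pi)}$, and that this exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\end{equation}
with independent standard Gaussian errors $\xi_j$ and known $\sigma>0$. The quantity to be estimated is
\[
L(\theta)=\sum_{j=1}^d\theta_j .
\]
For real $s\ge1$, let $\Theta_s$ be the set of $\theta\in\RR^d$ having at most $s$ non-zero coordinates. We write $\Pb_\theta$ and $\E_\theta$ for probability and expectation under \eqref{model}. The maximal risk of an estimator $\hat T$ and the minimax risk are
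\[
\psi_s^{\hat T}=\sup_{\theta\in\Theta_s}\E_\theta\big(\hat T-L(\theta)\big)^2,\qquad \psi_s^*=\inf_{\hat T}\psi_s^{\hat T}.
\]
Limits are taken as $d\to\infty$. The relation $a\sim b$ means that $a/b\to1$, and $a\asymp b$ means that $a/b$ stays between two positive constants.

The study of $\psi_s^*$ goes back to Cai and Low \cite{CL04}. Collier, Comminges and Tsybakov \cite{CCT} proved that $\psi_s^*\asymp\sigma^2s^2\log(1+d/s^2)$. The work closest to ours is that of Collier, Comminges, Tsybakov and Verzelen \cite{CCTV}, who treated unknown $s$. They built an estimator whose maximal risk on every $\Theta_s$ is at most a large constant times
\[
\Phi(s)=\sigma^2s^2\log\big(1+d(\log d)/s^2\big).
\]
They also showed that a risk below a small multiple of $\Phi(s)$, for one $s\ge d^{1/4}$, forces a risk of order at least $\sigma^2d^{1/4}$ on $\Theta_1$. Xie and Huang \cite{XH} have since extended the minimax and adaptive rates to weighted sums and to non-Gaussian noise. All these results leave a constant factor between the upper and the lower bound, as do the general theories of Cai and Low \cite{CL05} and of Polyanskiy and Wu \cite{PW}. Exact adaptive constants for linear functionals are available on smoothness classes \cite{LS,Ts,KT}. We know of no such result for the scale $\{\Theta_s\}$.

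Here we close the gap in \cite{CCTV} for all $s\in\{1,\dots,d\}$. Section~\ref{sec:main} gives an estimator and a lower bound that agree up to a factor $1+o(1)$, uniformly in $s$. Section~\ref{sec:known} gives the exact asymptotics of $\psi_s^*$ for $s=o(\sqrt d)$, and hence the exact price of adaptation in that range. The constant comes from an obstacle problem for subharmonic functions, which we solve in Section~\ref{sec:obstacle}.

\section{Main results}\label{sec:main}

We begin with the constant. For $k\in(0,1)$, consider the equation
\begin{equation}\label{inteq}
x(t)=1+\frac1{\pi^2}\int_{-k}^k\frac{\artanh t-\artanh\eta}{t-\eta}\,x(\eta)\,d\eta,\qquad |t|\le k .
\end{equation}
We shall see that the integral operator has norm at most $1/2$ on $L^2(-k,k)$. Thus there is a unique solution $x_k$, and iteration converges to it geometrically. Set
\begin{equation}\label{params}
\tau(k)=x_k(k),\qquad \ell(k)=\Big(\frac1{2\pi}\int_{-k}^k\frac{x_k(\eta)}{1-\eta^2}\,d\eta\Big)^2,\qquad \lambda(k)=\frac{\tau(k)^2}2-\ell(k),
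\end{equation}
and define $\kappa$ parametrically by
\[
\beta(k)=\frac{\ell(k)}{\lambda(k)+2\ell(k)},\qquad \kappa\big(\beta(k)\big)=\frac1{\lambda(k)} .
\]

\begin{proposition}\label{prop:kappa}
The map $k\mapsto\beta(k)$ is an increasing homeomorphism from $(0,1)$ onto $(0,1/2)$. The function $\kappa$ extends to a continuous non-increasing function on $[0,1/2]$, with
\[
\kappa(0)=2,\qquad \kappa(1/2)=4/\pi,\qquad \kappa(\beta)=2-\tfrac4\pi\sqrt{2\beta}+O(\beta)\quad\text{as }\beta\to0 .
\]
\end{proposition}

Accordingly, we put $\beta(1)=1/2$, $\lambda(1)=\pi/4$ and $\ell(1)=\infty$.

Fix $\gamma\in[0,1)$. It specifies the risk, about $\sigma^2d^\gamma$, that is tolerated at $\theta=0$. Adaptation to the whole scale $\{\Theta_s\}$ corresponds to $\gamma=0$. Let $D=2(1-\gamma)d\log d$ and, for real $s\ge1$,
\[
\beta_s=\min\Big(\frac{\log s}{\log d},\frac12\Big),\qquad
\rho_s^2=\kappa(\beta_s)\Big(\log\frac d{s^2}\Big)_+,\qquad
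\mu_s^2=\log\Big(1+\frac D{s^2}\Big),\qquad b_s=\max(\rho_s,\mu_s).
\]
We will show that the exact adaptive risk is
\[
\Psi_\gamma(s)=\sigma^2s^2b_s^2 .
\]

We describe the estimator for $\sigma=1$. In general, one applies it to $y/\sigma$ and multiplies the result by $\sigma$. Below, $\xi$ is a standard Gaussian variable. The next proposition provides the functions that take the place of thresholding.

\begin{proposition}\label{prop:f}
Let $\e,\beta_0\in(0,1/2)$. There exist $\delta\in(0,1)$ and $\bar b>0$ such that the following holds for $d$ large enough. If $s\ge d^{\beta_0}$, $b\in\{\rho_s,b_s\}$ and $b\ge\bar b$, then there is an odd continuous function $f_{s,b}:\RR\to\RR$ with
\[
\sup_{t\in\RR}|\E f_{s,b}(t+\xi)-t|\le(1+\e)b,\qquad
d\,\E f_{s,b}(\xi)^2\le s^2e^{-\delta b^2},\qquad
\sup_{x\in\RR}|f_{s,b}(x)-x|^2\le s^{1-\delta}.
\]
\end{proposition}

These three constraints are convex, and any function that satisfies them can be used. Fix $\e\in(0,1/2)$ and choose $\beta_0\in(0,1/2)$ such that $(1+\e)^2\kappa(\beta_0)(1-2\beta_0)\ge2$. Let $K$ be a large constant. For $s\ge d^{\beta_0}$, define
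\[
\hat L_s=\begin{cases}\sum_{j=1}^df_{s,b_s}(y_j)&\text{if }b_s\ge\bar b,\\[2pt] \sum_{j=1}^dy_j&\text{otherwise.}\end{cases}
\]
Near $s=\sqrt d$ we also need a one-sided statistic. With $\mu=\mu_s$, set
\[
F_s(x)=\frac{e^{\mu x-\mu^2/2}-1}{\mu e^{\mu^2}},\qquad H_s=e^{K\mu^2},\qquad w_s=\frac{1-e^{-\mu^2}}\mu,\qquad \tilde f_s(x)=\min\big(F_s(x),\,x+H_s\big),
\]
and $\tilde L_s=\sum_{j=1}^d\big(\tilde f_s(y_j)-\E\tilde f_s(\xi)\big)$. Then put
\[
A_s^-(y)=\begin{cases}\hat L_s-\e sb_s&\text{if }b_s^2>\sqrt{\log d},\\[2pt]
\min\big(\hat L_s,\ \tilde L_s-(1+2\e)sw_s\big)-\e sb_s&\text{otherwise,}\end{cases}
\qquad A_s^+(y)=-A_s^-(-y).
\]
Since $\hat L_s$ is an odd function of $y$, it belongs to the interval $\cI_s=[A_s^-,A_s^+]$.

Let $s_i=(1+\e)^id^{\beta_0}$, and let $M$ be the first index with $s_M\ge\sqrt D/\e$. Start from the soft thresholding estimator
\[
\hat L^{(0)}=\sum_{j=1}^d\operatorname{sign}(y_j)\big(|y_j|-\sqrt{2\log d}\big)_+ .
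\]
For $i=1,\dots,M$, let $\hat L^{(i)}$ be the point of $\cI_{s_i}$ nearest to $\hat L^{(i-1)}$. Our estimator $\hat L$ is the point of
\[
\cI_\infty=\Big[\sum_{j=1}^d y_j-\sqrt D,\ \sum_{j=1}^d y_j+\sqrt D\Big]
\]
nearest to $\hat L^{(M)}$. This scheme is a variant of Lepski's method \cite{Le} in its interval form \cite{GN}. The use of one-sided statistics for adaptation is an idea of Cai and Low \cite{CL05}.

\begin{theorem}\label{th:upper}
Let $\gamma\in[0,1)$ and $\e\in(0,1/2)$. Choose $K$, and then $\bar b$, large enough. For all $d\ge d_0(\e,\gamma)$, all $\sigma>0$ and all $s\in\{1,\dots,d\}$,
\[
\sup_{\theta\in\Theta_s}\E_\theta\big(\hat L-L(\theta)\big)^2\le(1+C\e)\Psi_\gamma(s)+\e\sigma^2d^\gamma,
\]
where $C$ is an absolute constant.
\end{theorem}

For $\gamma=0$ the last term is negligible and $\Psi_0\asymp\Phi$, so we recover the bound of \cite[Theorem~1]{CCTV}, now with an explicit constant. This constant cannot be lowered at any value of $s$.

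\begin{theorem}\label{th:lower}
Let $\gamma\in[0,1)$. Every sequence of estimators $\hat T=\hat T_d$ with $\E_0\hat T^2\le\sigma^2d^{\gamma+o(1)}$ satisfies
\[
\liminf_{d\to\infty}\ \min_{1\le s\le d}\ \frac{\psi_s^{\hat T}}{\Psi_\gamma(s)}\ge1 .
\]
\end{theorem}

The case $\gamma=1/4$ is an asymptotically exact form of \cite[Theorem~2]{CCTV}. Taking $\gamma=0$ and letting $\e$ tend to $0$ slowly enough with $d$, we obtain the following.

\begin{corollary}\label{cor:main}
There is an estimator $\hat L$, which does not depend on $s$, such that
\[
\max_{1\le s\le d}\big|\psi_s^{\hat L}/\Psi_0(s)-1\big|\to0 .
\]
Every estimator $\hat T$ with $\psi_1^{\hat T}\le\sigma^2d^{o(1)}$ satisfies $\psi_s^{\hat T}\ge(1-o(1))\psi_s^{\hat L}$, uniformly in $s$.
\end{corollary}

In particular, there is a single best risk curve among the estimators that attain the rate $\Phi$. Giving up a constant factor at some sparsity levels brings no gain at any other.

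\section{Known sparsity and the price of adaptation}\label{sec:known}

The term $\rho_s$ in $\Psi_\gamma$ is already present when $s$ is known.

\begin{theorem}\label{th:minimax}
If $s=s(d)\ge1$ are integers with $s=o(\sqrt d)$, then
\[
\psi_s^*\sim\kappa\Big(\frac{\log s}{\log d}\Big)\,\sigma^2s^2\log\frac d{s^2} .
\]
\end{theorem}

The hard thresholding estimator of \cite{CCT} misses coordinates that lie somewhat below the level $\sigma\sqrt{2\log(d/s^2)}$, so its constant is at least $2$. By Proposition~\ref{prop:kappa}, $\kappa(\beta)<2$ for every $\beta>0$. Nor is the answer given by the detection boundary of Ingster \cite{In} and Donoho and Jin \cite{DJ}, which corresponds to the constant $1$ for $1/4\le\beta<1/2$.

\begin{corollary}\label{cor:price}
If $s=o(\sqrt d)$, then
\[
\frac{\Psi_0(s)}{\psi_s^*}\sim\max\Big\{1,\ \frac\pi4\Big(1+\frac{\log\log d}{\log(d/s^2)}\Big)\Big\}.
\]
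Thus, for $s^2\asymp d(\log d)^{-\alpha}$ with $\alpha>0$, the ratio tends to $1$ if and only if $\alpha\ge\pi/(4-\pi)$.
\end{corollary}

\begin{proof}
Let $s_*=\sqrt d/(\log d)^2$. For $s\le s_*$ and large $d$,
\[
\mu_s^2\le\log(d/s^2)+\log\log d+\log3\le\tfrac54\log(d/s^2)+\log3\le\tfrac4\pi\log(d/s^2)\le\rho_s^2 .
\]
Also, $b_s$ is non-increasing in $s$. Hence, for every $\gamma$ and large $d$,
\begin{equation}\label{facts}
b_s=\rho_s\ \text{ if }s\le s_*,\qquad b_s^2\le8\log\log d\ \text{ if }s>s_*,\qquad b_s^2\le2\log d\ \text{ for all }s .
\end{equation}
If $s\le s_*$, the maximum in the corollary equals $1$. If $s_*<s=o(\sqrt d)$, then $\rho_s^2\sim\frac4\pi\log(d/s^2)$ and $\mu_s^2=\log(d/s^2)+\log\log d+O(1)$. In both cases Theorem~\ref{th:minimax} gives the result.
\end{proof}

At the other end of the scale, $\Psi_0(s)\sim2\sigma^2d\log d$ as soon as $s/\sqrt{d\log d}\to\infty$.

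Our results are asymptotic, and we make no claim about their accuracy for moderate $d$. We do not determine the constant of the non-adaptive risk $\psi_s^*$ for $s$ of order $\sqrt d$ or larger. We also do not treat unknown $\sigma$, for which the rate is given in \cite{CCTV}.

\section{Proofs of the upper bounds}\label{sec:upper}

In all proofs $\sigma=1$, $L=L(\theta)$, $r_s=sb_s$, and $d$ is large. A complex number $z$ is written $z=u+iv$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $d$, $s$ or $\theta$.

\subsection{Proof of Theorem~\ref{th:upper}}

In this subsection $C$ is absolute. We need two properties of $\cI_s$. It is short on $\Theta_s$, and it comes close to $L$ on every smaller class. Put $e_d=d^{\gamma-\e(1-\gamma)}$.

\begin{lemma}\label{lem:int}
Let $d^{\beta_0}\le s\le2\sqrt D/\e$.
\begin{itemize}
\item[(i)] If $\theta\in\Theta_s$, then $\E_\theta\big(\max(L-A_s^-,A_s^+-L)-(1+4\e)r_s\big)_+^2\le3\e^2r_s^2$.
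\item[(ii)] If $1\le m\le s$ and $\theta\in\Theta_m$, then $\E_\theta\big(\dist(L,\cI_s)-(1+\e)r_m\big)_+^2\le2\e^3r_m^2m/s+2e_d$.
\end{itemize}
\end{lemma}

Let $\theta\in\Theta_m$ with $m\in\{1,\dots,d\}$. If $m>s_M$, then $D/m^2\le\e^2$ and so $r_m^2\ge(1-\e^2)D$. Since $|\hat L-L|\le\sqrt D+|\sum_j\xi_j|$, the risk is at most $(\sqrt D+\sqrt d)^2\le(1+C\e)r_m^2$.

Suppose now that $m\le s_M$, and let $i\ge0$ be the first index with $s_i\ge m$. We claim that
\begin{equation}\label{start}
|\hat L^{(i)}-L|\le(1+C\e)r_m+R_0,\qquad\text{where }R_0\ge0,\quad\E_\theta R_0^2\le C\e^2r_m^2 .
\end{equation}
For $i\ge1$ this follows from Lemma~\ref{lem:int}(i), because $\hat L^{(i)}\in\cI_{s_i}$ and $r_{s_i}\le(1+\e)r_m$. For $i=0$ we use the elementary bound
\begin{equation}\label{tail}
\E(|\xi|-t)_+^2\le2t^{-3}e^{-t^2/2},\qquad t>0 .
\end{equation}
The bias of $\hat L^{(0)}$ is at most $m\sqrt{2\log d}\le(1+\e)r_m$ in absolute value, by the choice of $\beta_0$. Its variance is at most $m+1\le\e^2r_m^2$, by \eqref{tail} and because soft thresholding is $1$-Lipschitz. This proves \eqref{start}.

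If $x'$ is the point of an interval $\cI$ nearest to $x$, then $|x'-L|\le\max(|x-L|,\dist(L,\cI))$. Applying this to the remaining projections, we get $|\hat L-L|\le(1+C\e)r_m+R_0+R_1$, where
\[
R_1^2=\sum_{i<l\le M}\big(\dist(L,\cI_{s_l})-(1+\e)r_m\big)_+^2+\dist(L,\cI_\infty)^2 .
\]
We have $\sum_{l>i}m/s_l\le1/\e$ and $M=O(\log d)$. By Lemma~\ref{lem:int}(ii) and \eqref{tail},
\[
\E_\theta R_1^2\le2\e^2r_m^2+2Me_d+d\,\E\big(|\xi|-\sqrt{D/d}\big)_+^2=2\e^2r_m^2+o(d^\gamma),
\]
uniformly in $m$ and $\theta$. Minkowski's inequality completes the proof. \qed

\subsection{Proofs of the lemmas}

Lemma~\ref{lem:int} rests on an inequality of Bernstein type.

\begin{lemma}\label{lem:bern}
Assume that $\sup_x|f(x)-x|\le H$ with $H\ge\log d$. Let $\theta\in\Theta_s$ and $W=\sum_j(f(y_j)-\E_\theta f(y_j))$. Then $\E_\theta W^2\le d\Var f(\xi)+4sH^2$. Moreover, for $0<t\le1/H$ and $a\in\RR$,
\[
\E_\theta(W-a)_+^2\le t^{-2}\exp\Big(-ta+\frac{t^2}2\big(e^{3tH}\E_\theta W^2+1\big)\Big).
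\]
\end{lemma}

\begin{proof}
Each summand $W_j$ has variance at most $(1+H)^2\le4H^2$, which gives the first claim. Next, $|W_j|\le3\max(H,|\xi_j|)$ and $e^x\le1+x+x^2e^{|x|}/2$. Hence
\[
\E_\theta e^{tW_j}\le1+\frac{t^2}2\Big(e^{3tH}\E_\theta W_j^2+\E\big[9\xi^2e^{3|\xi|}\one_{|\xi|>\log d}\big]\Big).
\]
The last expectation is at most $1/d$. Multiply over $j$ and use $x_+^2\le e^x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Throughout the proof, $b_s\ge\mu_s\ge\underline\mu:=\sqrt{\log(1+\e^2/4)}$.

\emph{The statistic $\hat L_s$.} Let $W=\hat L_s-\E_\theta\hat L_s$. Zero coordinates contribute no bias, by oddness. So for $\theta\in\Theta_m$ and $m\le s$,
\begin{equation}\label{bias1}
|\E_\theta\hat L_s-L|\le(1+\e)mb_s\le(1+\e)r_m .
\end{equation}
Suppose that $b_s\ge\bar b$, and put $\delta_1=\delta\beta_0/4$. By \eqref{facts}, $s^{-\delta}\le e^{-2\delta_1b_s^2}$. Apply Lemma~\ref{lem:bern} with $H=s^{(1-\delta)/2}$ and $t=e^{\delta_1b_s^2}/s$, noting that $tH\le s^{-1/2}$. For $\bar b$ large enough this gives
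\begin{equation}\label{dev1}
\E_\theta W^2\le5s^2e^{-2\delta_1b_s^2},\qquad \E_\theta(W-\e r_s)_+^2\le s^2\exp\big(-e^{\delta_1b_s^2}\big).
\end{equation}
If $b_s<\bar b$, then $s^2\ge De^{-\bar b^2}$, and therefore
\begin{equation}\label{dev2}
\E_\theta W^2=d=o(s^2).
\end{equation}
In both cases $\E_\theta W^2\le\e^2r_s^2$.

\emph{The statistic $\tilde L_s$.} Suppose that $b_s^2\le\sqrt{\log d}$. Then $s=d^{1/2+o(1)}$ and $H_s=d^{o(1)}$. Write $\mu=\mu_s$ and $\Delta(x)=F_s(x)-x$. Minimizing in $t$, we find
\[
\E\Delta(t+\xi)=\frac{e^{\mu t}-1}{\mu e^{\mu^2}}-t\ge w_s-\mu,\qquad 0<w_s<\mu .
\]
Further, $\E F_s(\xi)=0$, and $v_s=\Var F_s(\xi)=(e^{\mu^2}-1)\mu^{-2}e^{-2\mu^2}$ satisfies
\[
e^{-2\mu^2}\le v_s\le1,\qquad Dv_s=s^2w_s^2 .
\]
The convex function $\Delta$ is minimal at $3\mu/2$, so $\Delta\ge-3\mu/2$. It is non-negative outside $[-1/\mu,\,3\mu/2+2]$. Since $\mu\ge\underline\mu$, there is $K_1=K_1(\e)$ such that $\Pb(\Delta(t+\xi)<0)\le\e/2$ for $|t|>K_1\mu$. For such $t$ we have $\E\min(\Delta(t+\xi),H_s)\ge-\e\mu$.

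For $|t|\le K_1\mu$ we have $\E\Delta(t+\xi)^4\le e^{K_2\mu^2}$ with $K_2=K_2(\e)$. We can thus choose $K=K(\e)$ so that $H_s\ge2\mu$ and
\[
\E\big(\Delta(t+\xi)-H_s\big)_+^2\le H_s^{-2}e^{K_2\mu^2}\le\e^2\min(\mu^2,v_s),\qquad|t|\le K_1\mu .
\]
Now $\tilde f_s(x)=x+\min(\Delta(x),H_s)=F_s(x)-(\Delta(x)-H_s)_+$. It follows that $-\e\mu\le\E\tilde f_s(\xi)\le0$, that $\Var\tilde f_s(\xi)\le(1+\e)^2v_s$, and that
\[
w_s-(1+\e)\mu\le\E\tilde f_s(t+\xi)-\E\tilde f_s(\xi)-t\le2H_s\qquad\text{for all }t\in\RR .
\]
The middle expression vanishes at $t=0$. Hence, for $\theta\in\Theta_m$ and $m\le s$,
\begin{equation}\label{bias2}
s\big(w_s-(1+\e)\mu\big)\le\E_\theta\tilde L_s-L\le2mH_s .
\end{equation}
Let $\tilde W=\tilde L_s-\E_\theta\tilde L_s$. Lemma~\ref{lem:bern} with $H=\max(H_s,\log d)$ gives
\[
\E_\theta\tilde W^2\le(1+o(1))(1+\e)^2dv_s\le\e^2r_s^2 .
\]
In the same lemma take $a=(1+2\e)sw_s=(1+2\e)\sqrt{Dv_s}$ and $t=a/((1+\e)^2dv_s)=d^{-1/2+o(1)}$. As $(1+2\e)^2>(1+\e)^3$, we obtain
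\begin{equation}\label{dev3}
\E_\theta\big(\tilde W-(1+2\e)sw_s\big)_+^2\le d^{\,1-(1-\gamma)(1+2\e)^2/(1+\e)^2+o(1)}\le e_d .
\end{equation}

\emph{Proof of (i).} By \eqref{bias1} and \eqref{bias2}, $L-A_s^-\le(1+4\e)r_s+\max(|W|,|\tilde W|)$, where $\tilde W$ is omitted if $b_s^2>\sqrt{\log d}$. Replacing $(y,\theta)$ by $(-y,-\theta)$ gives the corresponding bound for $A_s^+-L$, with the same $|W|$. Each of the three noise terms has second moment at most $\e^2r_s^2$.

\emph{Proof of (ii).} By the same symmetry, it suffices to prove that
\[
S:=\E_\theta\big(A_s^--L-(1+\e)r_m\big)_+^2\le\e^3r_m^2m/s+e_d .
\]
By \eqref{bias1} we always have $S\le\E_\theta(W-\e r_s)_+^2$. If $b_s^2>\sqrt{\log d}$, then \eqref{dev1} gives $S\le1/d\le e_d$. If $b_s^2\le\sqrt{\log d}$ and $2mH_s\le\e r_s$, then \eqref{bias2} and \eqref{dev3} give $S\le e_d$. In the remaining case $m\ge\e\underline\mu\,se^{-Kb_s^2}/2$. Since $r_m\ge\underline\mu\,m$, we get
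\[
\e^3r_m^2m/s\ge c\,s^2e^{-3Kb_s^2},
\]
where $c$ and $K$ depend only on $\e$. If $b_s\ge\bar b$ and $\bar b$ is large enough, the right side exceeds $S$ by \eqref{dev1}. If $b_s<\bar b$, it exceeds $S$ by \eqref{dev2}.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:f} and of the upper bound in Theorem~\ref{th:minimax}}

We first construct the mean $t\mapsto\E f(t+\xi)$ as an entire function, and then recover $f$ from it. The growth that we can afford is described by the obstacle
\[
Q_k(z)=\tfrac12\min\big(|z|^2-\lambda(k),\ v^2+\ell(k)\big),\qquad k\in(0,1].
\]
Its first term controls the variance due to the zero coordinates, and its second term the variance due to the others. The next lemma is proved in Section~\ref{sec:obstacle}.

\begin{lemma}\label{lem:U}
For $k\in(0,1)$ there is a locally Lipschitz subharmonic function $U=U_k$ on $\CC$ such that:
\begin{itemize}
\item[(i)] $U(u)+v^2/2\le U(z)\le Q_k(z)$, and $|\nabla U(z)|\le C(1+|v|)$ almost everywhere;
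\item[(ii)] $-\lambda(k)/2\le U(u)<0$ for $|u|<1$, and $U(u)=0$ for $|u|\ge1$;
\item[(iii)] on each compact subset of $\{|u|>1\}$ we have $U(z)\ge c|v|$ for some $c>0$.
\end{itemize}
\end{lemma}

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If $\varphi$ is subharmonic on $\CC$ and $\int|F|^2e^{-\varphi}<\infty$, then the equation $\bar\partial h=F$ has a solution with
\[
\int|h|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|F|^2e^{-\varphi}.
\]
The integrals are with respect to area.

\begin{lemma}\label{lem:f}
Fix $k\in(0,1)$ and $\eta>0$. For every large real $N$ there is an odd continuous function $f:\RR\to\RR$ with
\[
\sup_t|\E f(t+\xi)-t|\le(1+\eta)^2\sqrt N,\quad \E f(\xi)^2\le CNe^{-N\lambda(k)},\quad \sup_x|f(x)-x|^2\le CNe^{N\ell(k)},
\]
where $C=C(k,\eta)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(k)$ and $\ell=\ell(k)$. Take real functions $\chi_1,\chi_2\in C_c^\infty(\RR)$ such that $\chi_1(u)=u$ for $|u|\le1+\eta/4$, $|\chi_1|\le1+\eta/2$, and $\chi_2(v)=1$ for $v^2\le\lambda+2$. Put
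\[
G_0(z)=\big(\chi_1(u)+iv\chi_1'(u)\big)\chi_2(v).
\]
Then $G_0(z)=z$ on the rectangle $\{|u|\le1+\eta/4,\ v^2\le\lambda+2\}$. By Lemma~\ref{lem:U}, $U\ge0$ outside this rectangle, and $U\ge c|v|$ on the support of $\bar\partial G_0$. Near the real axis $\bar\partial G_0=iv\chi_1''(u)/2$, so $|\bar\partial G_0|\le C|v|$ everywhere.

Let $E(z)=(\sin(\alpha z)/(\alpha z))^2$, with $\alpha\in(0,1/2)$ so small that $E$ has no zero on the support of $G_0$. Note that $|E(z)|\le Ce^{|v|}/(1+|z|^2)$. Apply H\"ormander's theorem with $\varphi=2NU$ and $F=\bar\partial G_0/E$, and multiply the solution by $E$. We obtain $h$ with $\bar\partial h=\bar\partial G_0$ and
\[
\int|h|^2e^{-2NU-2|v|}\le C\int_\RR v^2e^{-2cN|v|}\,dv\le CN^{-3}.
\]
The function $G=G_0-h$ is entire, so $h$ is smooth.

Let $B$ be the disc of centre $z$ and radius $1/N$. Subtracting from $h$ the Cauchy transform of $\one_B\bar\partial h$ and using the mean value property, we get
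\[
|h(z)|\le CN\|h\|_{L^2(B)}+CN^{-1}\sup_B|\bar\partial h| .
\]
The oscillation of $NU$ on $B$ is at most $C(1+|v|)$, and $|\bar\partial h|\le Ce^{NU}$. Therefore
\[
|h(z)|\le CN^{-1/2}e^{NU(z)+C|v|}.
\]
For large $N$ it follows that $|G|\le1+\eta$ on $\RR$, and that on $\CC$
\[
|z-G(z)|\le C(1+|z|)e^{NU(z)+C|v|},\qquad |G(z)|\le C+Ce^{NU(z)+C|v|}.
\]
Set $R=(1+\eta)\sqrt N$ and $g(z)=z-RG(z/R)$. Then $|g(t)-t|\le(1+\eta)^2\sqrt N$ for real $t$. Fix $q$ with $(1+\eta)^{-2}<q<1$. Since $U\le Q_k$,
\begin{equation}\label{gbounds}
|g(z)|^2\le CNe^{q|z|^2-N\lambda},\qquad |g(z)-z|^2\le CNe^{qv^2+N\ell}.
\end{equation}

Define $f(x)=\E g(x+i\xi)$. The second bound in \eqref{gbounds} gives $|f(x)-x|^2\le CNe^{N\ell}$. Let $\xi'$ be an independent copy of $\xi$. The law of $\xi'+i\xi$ is rotation invariant, so the mean value property gives $\E f(t+\xi')=g(t)$.

Expand $f=\sum_j c_j\mathrm{He}_j$ in monic Hermite polynomials. Since $\E\,\mathrm{He}_j(t+\xi)=t^j$, we have $g(z)=\sum_jc_jz^j$. This yields Bargmann's identity \cite{Ba} and, by \eqref{gbounds},
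\[
\E|f(\xi)|^2=\sum_j|c_j|^2j!=\frac1\pi\int|g(z)|^2e^{-|z|^2}\le CNe^{-N\lambda}.
\]
Replacing $f(x)$ by $\re(f(x)-f(-x))/2$ preserves all three bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:f}]
Define $k_0$ by $\beta(k_0)=\beta_0$, and let $k^*\in[k_0,1]$. By Proposition~\ref{prop:kappa}, $\lambda$ is continuous on $(0,1]$, and $\ell/\lambda$ is continuous and strictly increasing with values in $(0,\infty]$. So there are $k<k^*$ and $\alpha<1+\e$ with
\[
\lambda(k^*)/\lambda(k)<\alpha<\ell(k^*)/\ell(k).
\]
For some $\delta\in(0,1/2)$ and all $k'$ in a neighbourhood of $k^*$, we then have
\begin{equation}\label{cover}
\alpha\lambda(k)\ge\lambda(k')+2\delta,\qquad \alpha\ell(k)\le(1-2\delta)\ell(k').
\end{equation}
By compactness, one $\delta$ and finitely many pairs $(k,\alpha)$ serve for all $k'\in[k_0,1]$.

Given $s$ and $b$, define $k'$ by $\beta(k')=\beta_s$ and take a pair satisfying \eqref{cover}. Apply Lemma~\ref{lem:f} with $N=\alpha b^2$ and $(1+\eta)^4=1+\e$. The bias is at most $(1+\e)b$. Since $b^2\lambda(k')\ge\log(d/s^2)$, we get
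\[
d\,\E f(\xi)^2\le Cb^2s^2e^{-2\delta b^2}\le s^2e^{-\delta b^2}
\]
for $\bar b$ large. If $s\le s_*$, then $b=\rho_s$ and $b^2\ell(k')=\log s$, so $|f(x)-x|^2\le Cs^{1-2\delta}\log d$. If $s>s_*$, then $|f(x)-x|^2\le(\log d)^C$ by \eqref{facts}. Both bounds are at most $s^{1-\delta}$ for large $d$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:minimax}]
Fix $\e$ and $\beta_0$ as in Section~\ref{sec:main}. We have $\rho_s\to\infty$. Use $\hat L^{(0)}$ if $s\le d^{\beta_0}$, and $\sum_jf_{s,\rho_s}(y_j)$ otherwise. On $\Theta_s$ the bias is at most $(1+\e)s\rho_s$ in absolute value. The variance is at most $s+1$ in the first case, and at most $5s^2$ in the second, by Lemma~\ref{lem:bern}. Finally, $\e$ is arbitrary.
\end{proof}

\section{Proofs of the lower bounds}

\subsection{Proof of the lower bound in Theorem~\ref{th:minimax}}

We use the method of two fuzzy hypotheses in a form that keeps the constant.

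\begin{lemma}\label{lem:fuzzy}
Let $r=r(d)>0$. Suppose that the priors $\Pi_\pm$ give probability $1-o(1)$ to the sets $\{\theta\in\Theta_s:\pm L(\theta)\ge r\}$. Suppose also that the total variation distance between the two induced laws of $y$ tends to $0$. Then $\psi_s^*\ge(1-o(1))r^2$.
\end{lemma}

\begin{proof}
Let $\bar T$ be the projection of an estimator $\hat T$ on $[-r,r]$. On the two sets in the statement, $(\hat T-L)^2\ge(r\mp\bar T)^2$, and the right side is bounded by $4r^2$. Writing $\mathbb E_\pm$ for the two expectations, we get
\[
2\psi_s^{\hat T}\ge\mathbb E_+(r-\bar T)^2+\mathbb E_-(r+\bar T)^2-o(r^2)\ge\mathbb E_+\big[(r-\bar T)^2+(r+\bar T)^2\big]-o(r^2)\ge2r^2-o(r^2).\qedhere
\]
\end{proof}

The second tool is a comparison principle, proved in Section~\ref{sec:obstacle}.

\begin{lemma}\label{lem:comp}
For each $k\in(0,1]$ there are $a\in[1/2,1)$ and a function $U:(a,1)\to(-\infty,0)$ with the following property. If $V$ is subharmonic in $\{u>0\}$, $V\le Q_k$ on $\{u\ge1/2\}$, and $V\le0$ on $[1,\infty)$, then $V\le U$ on $(a,1)$.
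\end{lemma}

Passing to a subsequence, we may assume that $\beta_s\to\beta\in[0,1/2]$. Put $n=\rho_s^2$, so that $n\to\infty$. Fix $\alpha<1$ close to $1$.

\smallskip
\emph{The case $\beta=0$.} Take $s$ disjoint blocks of $m=\lfloor d/s\rfloor$ coordinates. Under $\Pi_\pm$, choose one coordinate uniformly and independently in each block and give it the value $\pm\mu$, where $\mu=\alpha\sqrt{2\log d}$. All other coordinates are zero. Fix $q\in(1,2]$ with $q\alpha^2<1$. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum X_j|^q\le2\sum\E|X_j|^q$ for independent centred variables. Hence
\[
\E\Big|\frac1m\sum_{j=1}^me^{\pm\mu\xi_j-\mu^2/2}-1\Big|^q\le4m^{1-q}e^{q(q-1)\mu^2/2}=d^{-(q-1)(1-q\alpha^2)+o(1)} .
\]
So each block is within $d^{-c}$ of pure noise in total variation. There are $d^{o(1)}$ blocks, and Lemma~\ref{lem:fuzzy} applies with $r=s\mu\sim\alpha s\sqrt n$.

\smallskip
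\emph{The case $\beta>0$.} We obtain the priors by duality. This follows an idea of \cite{DL,JN,PW}; in \cite{PW} it is also combined with complex analysis. Define $k\in(0,1]$ by $\beta(k)=\beta$. Then
\begin{equation}\label{scal}
\log(d/s^2)=n\big(\lambda(k)+o(1)\big),\qquad\text{and}\qquad\log s=n\big(\ell(k)+o(1)\big)\ \text{ if }k<1 .
\end{equation}
Take $a$ from Lemma~\ref{lem:comp}. Fix $\alpha'\in(\max(a,\alpha),1)$ and $A\ge1$ with $\alpha(1+A^{-2})<\alpha'$. Let $\phi$ be the standard Gaussian density, and put
\[
\omega(t)=1+\frac{t^2}{A^2n},\qquad p_0(x)=\phi(x)+\frac sd(1+x^2)^{-2},\qquad\|h\|^2=\int\frac{h^2}{p_0} .
\]
Let $\mathcal M$ be the space of odd, finitely supported signed measures on $\RR$. We claim that for large $d$ some $\nu\in\mathcal M$ satisfies
\begin{equation}\label{dual}
\int t\,d\nu(t)>\alpha\sqrt n\int\omega\,d|\nu|+\frac{ns}{\sqrt d}\,\|\nu*\phi\| .
\end{equation}

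Suppose that this fails for infinitely many $d$. Equip $\mathcal M\times L^2(1/p_0)$ with the norm $\alpha\sqrt n\int\omega\,d|\nu|+nsd^{-1/2}\|h\|$. The functional $(\nu,\nu*\phi)\mapsto\int t\,d\nu$ has norm at most $1$ on its domain, and the Hahn--Banach theorem extends it to the whole space. On the second factor the extension is $h\mapsto\int fh$, where $\int f^2p_0\le n^2s^2/d$. Consider the entire function
\[
g(z)=\frac12\int f(x)\big(\phi(x-z)-\phi(x+z)\big)\,dx .
\]
Taking $\nu=(\delta_t-\delta_{-t})/2$, we find
\begin{equation}\label{greal}
|t-g(t)|\le\alpha\sqrt n\,\omega(t),\qquad t\in\RR .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|g(z)|^2\le\frac{n^2s^2}d\,e^{v^2}\int\frac{\phi(x-u)^2}{p_0(x)}\,dx\le n^2\min\Big(\frac{s^2}de^{|z|^2},\ Cs(1+u^2)^2e^{v^2}\Big).
\]
This bound, \eqref{scal} and \eqref{greal} show that, for a suitable sequence $\eta_d\to0$, the function
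\[
V(z)=\frac1n\log\big|g(\sqrt n\,z)/z^2\big|-\eta_d
\]
satisfies the assumptions of Lemma~\ref{lem:comp}. Hence $|g(\alpha'\sqrt n)|\le e^{n(U(\alpha')+\eta_d)}\to0$. But \eqref{greal} gives $g(\alpha'\sqrt n)\ge(\alpha'-\alpha(1+A^{-2}))\sqrt n\to\infty$. This contradiction proves \eqref{dual}.

Normalize $\nu$ so that $\int\omega\,d|\nu|=2$. Its positive and negative parts $\nu_\pm$ are mirror images of each other. Since $|t|\le A\sqrt n\,\omega(t)/2$, we deduce from \eqref{dual} that
\[
\nu_\pm(\RR)\le1,\qquad\pm\int t\,d\nu_\pm>\alpha\sqrt n,\qquad\int t^2\,d\nu_\pm\le A^2n,\qquad\|\nu*\phi\|^2\le\frac{A^2d}{ns^2} .
\]
Let $\nu_0$ be the law with density $\frac2\pi(1+t^2)^{-2}$, which has mean $0$ and variance $1$. Under $\Pi_\pm$, let the $\theta_j$ be independent with law
\[
\frac sd\Big(\alpha\nu_\pm+\frac{1-\alpha}2\nu_0\Big)+(\text{the remaining mass})\,\delta_0 .
\]
The number of non-zero coordinates is binomial with mean at most $(1+\alpha)s/2$. The variable $\pm L$ has mean at least $\alpha^2s\sqrt n$ and variance at most $s(A^2n+1)$. As $s\to\infty$, Chebyshev's inequality gives the first assumption of Lemma~\ref{lem:fuzzy} with $r=\alpha^3s\sqrt n$.

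The two densities of $y_1$ are at least $cp_0$, and they differ by $\alpha(s/d)\,\nu*\phi$. Their chi-square divergence is therefore at most $C/(nd)$. For the whole sample it is at most $e^{C/n}-1\to0$, which gives the second assumption.

\smallskip
In both cases, letting $\alpha\to1$ yields $\psi_s^*\ge(1-o(1))s^2\rho_s^2$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

It is enough to treat an arbitrary sequence $s=s(d)$. Passing to a subsequence, we may assume that either $\rho_s\ge\mu_s$ for all $d$, or $\rho_s<\mu_s$ for all $d$. In the first case $s<\sqrt d$, so $\mu_s\to\infty$ and $\rho_s\to\infty$. Then $s=o(\sqrt d)$ and Theorem~\ref{th:minimax} applies.

In the second case we use a constrained risk argument in the spirit of \cite{BL,CCTV}. To keep the constant, we replace the second moment of the likelihood ratio by a moment of order close to $1$. Write $\mu=\mu_s$. By \eqref{facts}, $s>s_*$ and $\mu^2\le8\log\log d$. Since $s\mu_s$ increases with $s$, we have $s_*\le s\mu\le\sqrt D$.

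Fix $\alpha\in(0,1)$, $\eta\in(0,\alpha/2)$ and $q\in(1,2]$ with $q\alpha^2<1$. Let the $\theta_j$ be independent, equal to $\mu$ with probability $p=\alpha s/d$ and to $0$ otherwise. Denote the joint law of $(\theta,y)$ by $\mathbb P$. The likelihood ratio of $y$ with respect to $\Pb_0$ is
\[
\mathcal L=\prod_{j=1}^d(1+pY_j),\qquad Y_j=e^{\mu y_j-\mu^2/2}-1 .
\]
We have $\E_0Y_j=0$, $\E_0Y_j^2=D/s^2$ and $\E_0|Y_j|^3\le C\mu^3e^{C\mu^2}$. Consequently,
\[
dp^2\E_0Y_j^2=2\alpha^2(1-\gamma)\log d,\qquad dp^3\E_0|Y_j|^3\to0 .
\]
For $x\ge-1$ we have $(1+x)^q\le1+qx+q(q-1)x^2/2+C|x|^3$. Hence $\E_0\mathcal L^q\le d^{q(q-1)\alpha^2(1-\gamma)+o(1)}$.

Let $\mathcal A=\{\hat T>\eta s\mu\}$. Markov's inequality gives $\Pb_0(\mathcal A)\le d^{-(1-\gamma)+o(1)}$. By H\"older's inequality,
\[
\mathbb P(\mathcal A)\le\Pb_0(\mathcal A)^{1-1/q}(\E_0\mathcal L^q)^{1/q}\le d^{(1-\gamma)(q-1)(\alpha^2-1/q)+o(1)}\to0 .
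\]
Since $s\to\infty$, we also have $\theta\in\Theta_s$ and $L\ge(\alpha-\eta)s\mu$ with probability tending to $1$. Thus $\psi_s^{\hat T}\ge(1-o(1))(\alpha-2\eta)^2s^2\mu^2$. Let $\eta\to0$ and $\alpha\to1$. \qed

\section{Solution of the obstacle problem}\label{sec:obstacle}

This section uses none of the preceding results. As in the classical treatment of seepage problems \cite{PK}, we map a half-plane onto the unknown region where $U$ is harmonic. The conditions on the free boundary then become linear.

\subsection{Proof of Lemma~\ref{lem:U}}

Let $\CC_-$ be the lower half-plane. For real $h\in L^2(\RR)$ put
\[
\mathcal Ch(t)=\frac1\pi\int\frac{h(\eta)}{t-\eta}\,d\eta,\qquad t\in\CC_- .
\]
We recall some standard facts. The function $\mathcal Ch$ belongs to the Hardy space $H^2(\CC_-)$, and its imaginary part is the Poisson integral of $h$. Its boundary values are $\mathcal Hh+ih$, where the Hilbert transform $\mathcal H$ is a skew-adjoint isometry of $L^2(\RR)$. Every element of $H^2(\CC_-)$ has this form.

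\smallskip
\emph{Step 1: three analytic functions.} Let $I=(-k,k)$, $J=\RR\setminus[-1,1]$ and $\mathcal B=\one_J\mathcal H\one_I$. The operator $\frac12\mathcal B^*\mathcal B$ has norm at most $1/2$, and its kernel is
\[
\frac1{2\pi^2}\int_J\frac{dw}{(w-t)(w-\eta)}=\frac1{\pi^2}\,\frac{\artanh t-\artanh\eta}{t-\eta}>0 .
\]
Thus \eqref{inteq} reads $x=1+\frac12\mathcal B^*\mathcal Bx$. It has a unique solution $x=x_k$ in $L^2(I)$, given by the Neumann series, and this remains true for $k=1$. The solution is even and at least $1$. Define
\begin{equation}\label{PXZ}
P=\tfrac12\mathcal C(x\one_I),\qquad p=\tfrac12\mathcal H(x\one_I),\qquad X=1-\mathcal C(p\one_J),\qquad Z=X+iP .
\end{equation}
Equation \eqref{inteq} says that $X=x$ on $I$. We extend $x$ to $\RR$ by $x=\re X$. Then $x$ is even, $p$ is odd, and
\[
p(t)=\frac1\pi\int_0^k\frac{t\,x(\eta)}{t^2-\eta^2}\,d\eta\quad(t>k),\qquad
x(t)=1+\frac2\pi\int_1^\infty\frac{w\,p(w)}{w^2-t^2}\,dw\quad(|t|<1).
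\]
For the rest of this subsection $k<1$, and $\tau,\ell,\lambda$ are given by \eqref{params}. On $(k,\infty)$ the function $p$ decreases from $+\infty$ to $0$, and $p(1)=\sqrt\ell$. On $[0,1)$ the function $x$ increases strictly to $+\infty$, and $x(k)=\tau$.

The function $x$ is analytic near $\overline I$, and $p$ is analytic near $\overline J$. Hence $P$, $X$ and $Z$ are continuous up to $\RR\setminus\{\pm k,\pm1\}$. Near $k$, the function $X$ is analytic and $P=-\frac\tau{2\pi}\log(t-k)+O(1)$. Near $1$, the function $P$ is analytic and $X=-\frac{\sqrt\ell}\pi\log(1-t)+O(1)$. On $\RR$ we have $\im Z=p\one_{(-1,1)}$, so
\begin{equation}\label{Z}
Z(t)=1+\frac2\pi\int_0^1\frac{\eta\,p(\eta)}{t^2-\eta^2}\,d\eta .
\end{equation}
In particular, $P$ and $Z$ are analytic at infinity, with $P(\infty)=0$ and $Z(\infty)=1$.

\smallskip
\emph{Step 2: $p>0$ on $(0,k)$.} The $H^2$ function $i(X+2iP-1)$ has imaginary part $(x-1)\one_{I^c}-\one_I$ on $\RR$, and real part $-2p$ on $I$. Hence, for $0<t<k$,
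\begin{equation}\label{ppos}
2p(t)=\frac1\pi\log\frac{k+t}{k-t}+\frac2\pi\int_k^\infty\frac{t\,(x(w)-1)}{w^2-t^2}\,dw .
\end{equation}
Let $n_1$ be the norm of the negative part of $p$ in $L^2(0,k)$, and $n_2$ the norm of the negative part of $x-1$ in $L^2(1,\infty)$. Both $p$ and $x-1$ are positive on $(k,1)$, and $Z=x$ on $(1,\infty)$. The kernels in \eqref{ppos}, and in \eqref{Z} for $t>1$, are positive. They define operators of norm at most $1$, being restrictions of $\mp\mathcal H$ to even or odd functions. So \eqref{ppos} gives $2n_1\le n_2$, and \eqref{Z} gives $n_2\le n_1$. Therefore $n_1=n_2=0$, and \eqref{ppos} shows that $p>0$ on $(0,k)$.

\smallskip
\emph{Step 3: the image of $Z$.} Put $a=x(0)/2\ge1/2$. We follow $Z$ along the boundary of the quadrant $\mathcal Q=\{\re t>0,\ \im t<0\}$.
\begin{itemize}
\item On $(0,k)$, $Z=x/2+ip$. It traces the graph $\Gamma_1$ of a positive function on $(a,\tau/2)$, with limits $0$ and $+\infty$ at the two ends.
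\item On $(k,1)$, $Z=x+ip$. It traces the graph $\Gamma_2$ of a function on $(\tau,\infty)$ that decreases from $+\infty$ to $\sqrt\ell$.
\item On $(1,\infty)$, $Z$ is real and decreases from $+\infty$ to $1$, by \eqref{Z}.
\item From $-i\infty$ to $0$, $Z$ is real and decreases from $1$ to $a$, again by \eqref{Z}. In particular $a<1$.
\end{itemize}
Define $h:[0,\infty)\to[0,\infty]$ by these two graphs, with $h=0$ on $[0,a]$ and $h=\infty$ on $[\tau/2,\tau]$. The four arcs run once along the boundary of
\[
\Omega_+=\{u+iv:\ u>a,\ 0<v<h(u)\}.
\]
By \eqref{Z}, $\im Z>0$ in $\mathcal Q$, and $|Z|\to\infty$ at $k$ and at $1$. So $1/(Z+i)$ is continuous on $\overline{\mathcal Q}\cup\{\infty\}$. The argument principle, applied to this function, shows that $Z$ takes each value of $\Omega_+$ exactly once in $\mathcal Q$, and no value outside $\overline{\Omega_+}$. Being open, $Z$ maps $\mathcal Q$ conformally onto $\Omega_+$. It extends to a homeomorphism from $(\overline{\mathcal Q}\cup\{\infty\})\setminus\{k,1\}$ onto $\overline{\Omega_+}$. By reflection, $Z$ maps $\CC_-$ conformally onto the union $\Omega$ of $\Omega_+$, its mirror image in $\RR$, and $(a,1)$.

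\smallskip
\emph{Step 4: the potential.} The closed first quadrant of the $z$-plane is the union of $\overline{\Omega_+}$ and the two sets
\[
\mathcal D_1=\{0\le u<\tau/2,\ v\ge h(u)\},\qquad\mathcal D_2=\{u>\tau,\ v\ge h(u)\}.
\]
Consider the vector field equal to $(\im P,\re P)\circ Z^{-1}$ on $\overline{\Omega_+}$, to $(u,v)$ on $\mathcal D_1$, and to $(0,v)$ on $\mathcal D_2$. The definitions agree on $\Gamma_1$ and on $\Gamma_2$, so the field is continuous. It is curl-free in each piece and divergence-free in $\Omega_+$. Hence it is the gradient of a $C^1$ function $U$ on the quadrant. Normalize by $U(1)=0$, and extend $U$ to $\CC$ as an even function of $u$ and of $v$.

On the imaginary axis $U_u=0$. On $(0,1)$ we have $U_u>0$ and $U_v=0$. On the upper side of $(1,\infty)$ we have $U_u=0$ and $U_v>0$. So the gradient of the extension is locally bounded and jumps only across $J$, where the jump of $U_v$ is positive. In the open pieces the Laplacian equals $0$, $2$ or $1$. Thus $U$ is subharmonic on $\CC$ and harmonic in $\Omega$. On the real line, $U=0$ for $|u|\ge1$ and $U(0)\le U<0$ for $|u|<1$.

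In $\Omega_+$, at the point $z=Z(t)$, we have $U_u=\im P(t)$ and $U_v-v=-\im X(t)$. These are the Poisson integrals of $x\one_I/2$ and of the odd function $p\one_J$. Hence, in the whole first quadrant,
\begin{equation}\label{grad}
0\le U_u\le\tau/2,\qquad0\le U_v-v\le\sqrt\ell .
\end{equation}
This gives the lower bound and the gradient bound in (i). It also gives (iii), since $U_v$ is continuous and positive on $\{u>1,\ v\ge0\}$.

\smallskip
\emph{Step 5: the obstacle.} For some constants $c_1$ and $c_2$, we have $U=|z|^2/2+c_1$ on $\mathcal D_1$ and $U=v^2/2+c_2$ on $\mathcal D_2$.

If $u\to\infty$ in $\Omega_+$, then $t\to1$ and $U_v\to\sqrt\ell$. Also $h(u)\to\sqrt\ell$. Integrating upwards from the real axis, we get $U(u+ih(u))\to\ell$. Thus $c_2=\ell/2$.

If $v\to\infty$ in $\Omega_+$, then $t\to k$ and $u+U_u=\re X(t)\to\tau$. So, as $v\to\infty$, $U_u$ tends to $u$ on $(0,\tau/2)$, to $\tau-u$ on $(\tau/2,\tau)$, and to $0$ for $u>\tau$. Integrating over $0<u<2\tau$, we find by bounded convergence that $c_2-c_1=\tau^2/4$. Hence $U(0)=c_1=-\lambda/2$. This completes (ii) and shows that $\lambda>0$.

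By \eqref{grad}, $U-v^2/2$ is non-decreasing in $u$ and in $v$ on the first quadrant. It equals $\ell/2$ when both are large, so $U\le(v^2+\ell)/2$. For $u<\tau/2$ it equals $(u^2-\lambda)/2$ when $v$ is large, so $U\le(|z|^2-\lambda)/2$ for these $u$. The last inequality extends to $u\ge\tau/2$, because $U_u\le\tau/2\le u$ there. Thus $U\le Q_k$, with equality on $\Gamma_1\cup\Gamma_2$. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}

For $k<1$ we take $a$, $Z$ and $U$ from the preceding proof. For $k=1$ everything is explicit. The function
\[
\zeta(t)=\frac1{4i}\log\frac{t+1}{t-1}
\]
maps $\CC_-$ onto the strip $0<\re\zeta<\pi/4$. We claim that the functions in \eqref{PXZ} are
\begin{equation}\label{explicit}
P=i\sin\zeta,\qquad X=\cos\zeta+\sin\zeta,\qquad Z=\cos\zeta .
\end{equation}
Indeed, define $P$ and $X$ by \eqref{explicit}. Then $P$ and $X-1$ are $O(1/|t|)$ at infinity and $O(|t\mp1|^{-1/4})$ near $\pm1$, so they belong to $H^2(\CC_-)$. On $I$ we have $\re\zeta=\pi/4$ and $\cos\zeta=\overline{\sin\zeta}$, so $X=2\im P$ is real. On $J$ we have $\re\zeta=0$, so $P$ is real and $\im X=-P$. Hence $X|_I$ solves \eqref{inteq}, and the claim follows by uniqueness.

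For $k=1$ put $a=1/\sqrt2$, and define a harmonic function $U$ on $\Omega=Z(\CC_-)$ by
\[
U(\cos\zeta)=\re\Big(\frac{\sin2\zeta}4-\frac\zeta2\Big).
\]
It is negative on $(a,1)$, where $\zeta$ is real, and $U\ge-\pi/8$ in $\Omega$. For $\re\zeta=0$ we have $z=\cos\zeta\in[1,\infty)$ and $U=0$. For $\re\zeta=\pi/4$ we have $U=|z|^2/2-\pi/8=Q_1(z)$.

Now let $k\in(0,1]$. Since $\Omega\subset\{u\ge1/2\}$, the function $(V-U)\circ Z$ is subharmonic in $\CC_-$. Its upper limit is at most $0$ at every point of $\RR\cup\{\infty\}$ other than $\pm k$ and $\pm1$. Near each of these exceptional points $t_0$, it is at most $|Z|^2/2=O(|t-t_0|^{-1/2})$. Subtract the positive harmonic function $\eta\sum_{t_0}\re\big[(i(t-t_0))^{-3/4}\big]$, apply the maximum principle, and let $\eta\downarrow0$. This gives $V\le U$ in $\Omega$, which contains $(a,1)$. \qed

\subsection{Proof of Proposition~\ref{prop:kappa}}

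Extend the terms of the Neumann series for $x_k$ by zero outside $(-k,k)$. Each term is non-negative, non-decreasing in $k$, and continuous in $k\in(0,1]$ as an element of $L^2(-1,1)$. The $j$th term has norm at most $2^{-j}\sqrt2$. So $x_k\one_{(-k,k)}$ is also non-decreasing and $L^2$-continuous in $k$. It follows that $\tau$, $\ell$ and $\lambda$ are continuous on $(0,1)$, and that $\ell$ is strictly increasing.

As $k\to0$, we have $x_k=1+2k/\pi^2+O(k^2)$ on $[-k,k]$. Therefore
\begin{equation}\label{small}
\ell(k)=k^2/\pi^2+O(k^3),\qquad\lambda(k)=1/2+2k/\pi^2+O(k^2).
\end{equation}

As $k\to1$, we have $\ell(k)\ge(\artanh k)^2/\pi^2\to\infty$. The functions $P$ and $Z$ converge locally uniformly in $\CC_-$ to those in \eqref{explicit}, and $a=x_k(0)/2\to1/\sqrt2$. On the negative imaginary axis, $\im P$ increases to $\sin\zeta\le1$. Hence $\partial_uU_k$ is bounded by $1$ on $(a,1)$ and converges to $\sqrt{1-u^2}$ on $(1/\sqrt2,1)$. Consequently,
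\[
\lambda(k)=-2U_k(0)=a^2+2\int_a^1\partial_uU_k\,du\ \longrightarrow\ \frac12+2\int_{1/\sqrt2}^1\sqrt{1-u^2}\,du=\frac\pi4 .
\]

Finally, let $k,k'\in(0,1)$ satisfy $\ell(k')/\lambda(k')\le\ell(k)/\lambda(k)$. Put $R=\sqrt{\lambda(k)/\lambda(k')}$ and $V(z)=R^2U_{k'}(z/R)$. Then $V\le Q_k$ on $\CC$ and $V\le0$ on $\RR$. By Lemma~\ref{lem:comp}, $V<0$ on $(a,1)$. Since $V=0$ on $[R,\infty)$, we get $R\ge1$, that is, $\lambda(k')\le\lambda(k)$.

If the two ratios are equal, symmetry gives $\lambda(k')=\lambda(k)$. Then $\ell(k')=\ell(k)$ and $k'=k$. Thus $\ell/\lambda$ is continuous and injective, with limits $0$ and $\infty$, and so it is strictly increasing. By the preceding paragraph, $\lambda$ is non-decreasing. Since $\ell/\lambda=\beta/(1-2\beta)$ and $\kappa=1/\lambda$, the proposition follows, the expansion at $0$ being a consequence of \eqref{small}. \qed

\end{document}
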